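\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\def\A{\mathbf{A}}\def\B{\mathbf{B}}\def\D{\mathbf{D}}\def\E{\mathbf{E}}
\def\G{\mathbf{G}}\def\H{\mathbf{H}}\def\I{\mathbf{I}}\def\J{\mathbf{J}}
\def\K{\mathbf{K}}\def\L{\mathbf{L}}\def\P{\mathbf{P}}\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}\def\S{\mathbf{S}}\def\T{\mathbf{T}}\def\U{\mathbf{U}}
\def\W{\mathbf{W}}\def\Y{\mathbf{Y}}
\def\a{\mathbf{a}}\def\d{\mathbf{d}}\def\e{\mathbf{e}}\def\f{\mathbf{f}}
\def\g{\mathbf{g}}\def\p{\mathbf{p}}\def\q{\mathbf{q}}\def\v{\mathbf{v}}
\def\w{\mathbf{w}}\def\x{\mathbf{x}}\def\y{\mathbf{y}}\def\z{\mathbf{z}}
\def\Ac{\mathcal{A}}\def\Bc{\mathcal{B}}\def\Dc{\mathcal{D}}\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}\def\Jc{\mathcal{J}}\def\Oc{\mathcal{O}}\def\Rc{\mathcal{R}}
\def\Vc{\mathcal{V}}\def\Wc{\mathcal{W}}\def\Xc{\mathcal{X}}\def\Zc{\mathcal{Z}}
\def\Gam{\boldsymbol{\Gamma}}\def\Lam{\boldsymbol{\Lambda}}\def\Ps{\boldsymbol{\Psi}}
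\def\Sig{\boldsymbol{\Sigma}}\def\The{\boldsymbol{\Theta}}
\def\eps{\boldsymbol{\epsilon}}\def\mub{\boldsymbol{\mu}}
\def\irm{\mathrm{i}}\def\erm{\mathrm{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{On cointegration tests in the presence of short-run dynamics of large rank: a frequency domain approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies Johansen's test of no cointegration in a Gaussian vector autoregression whose dimension $M$ is proportional to the sample size $N$. The existing theory requires short-run dynamics of small rank, and Bykhovskaya and Gorin left open how far this can be relaxed. It is shown that the effect of the dynamics is controlled by the largest phase $m$ of the determinant of the short-run filter, whatever its rank. The squared canonical correlations follow the Wachter law if $m=o(N)$, and the largest ones have the Airy$_1$ limit if $m=\Oc(N^\alpha)$ with $\alpha<1/3$. Both thresholds are sharp. In particular, for Johansen's test and for its modification by Bykhovskaya and Gorin, the rank may grow like $N^\alpha$ when $\alpha<1/3$, whereas for every $\alpha>1/3$ there are stable dynamics of that rank under which a true null hypothesis is rejected with probability tending to one. The proofs periodize the filter and then displace the Fourier frequencies, so as to reach a model whose law is exactly Jacobi for arbitrary stable dynamics.
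\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{eciding} whether several nonstationary time series have a stationary linear combination is a basic problem of multivariate time series analysis. It is usually posed for an $M$--dimensional autoregression of order $k$,
\begin{equation}\label{eq:vecm}
\Delta\x_t=\mub+\boldsymbol{\Pi}\x_{t-1}+\sum_{i=1}^{k-1}\Gam_i\Delta\x_{t-i}+\eps_t,\qquad t=1,\ldots,N,
\end{equation}
where $\Delta\x_t=\x_t-\x_{t-1}$, as the test of
\[
\mathcal H_0:\ \boldsymbol{\Pi}=\mathbf 0\qquad\text{against}\qquad \mathcal H_1:\ \boldsymbol{\Pi}\neq\mathbf 0 .
\]
The matrices $\Gam_i$ describe the \emph{short-run dynamics} and are nuisance parameters.

Johansen's procedure \cite{Joh88,Joh91} regresses $\Delta\x_t$ and $\x_{t-1}$ on $1,\Delta\x_{t-1},\ldots,\Delta\x_{t-k+1}$. It then computes the squared sample canonical correlations $\lambda_1\geq\ldots\geq\lambda_M$ between the two sets of residuals, and the maximum eigenvalue test rejects $\mathcal H_0$ when $\lambda_1$ is large. Bykhovskaya and Gorin \cite{BG1,BG2} proposed a modification in which $\x_{t-1}$ is replaced by $\x_{t-1}-\frac{t-1}{N}(\x_N-\x_0)$ and the lags are taken modulo $N$. We denote the resulting squared correlations by $\tilde\lambda_1\geq\ldots\geq\tilde\lambda_M$.

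\subsection{Fixed versus growing dimension}

When $M$ is fixed, the null limit of $N\lambda_1$ does not depend on the $\Gam_i$, and this is what makes the test usable. When $M$ is proportional to $N$, the $\Gam_i$ can no longer be estimated consistently, and it is unclear whether they still drop out.

For the procedure with $k=1$, Onatski and Wang proved that the empirical distribution of the $\lambda_i$ converges to a Wachter law \cite{OW18}, and that the extreme ones converge to its edges \cite{OW19}. Airy$_1$ fluctuations of the $\tilde\lambda_i$ were obtained in \cite{BG1}. For general $k$, the Wachter law is proved in \cite[Th.~3]{BG2} when the $\Gam_i$ have rank $o(M)$, and the Airy$_1$ limit of the $\tilde\lambda_i$ in \cite[Th.~9]{BG2} when all the $\Gam_i$ vanish.

What happens beyond these cases is left open in \cite{BG2}. Its authors conjecture the Airy$_1$ limit for bounded rank \cite[Conj.~26]{BG2}, and consider it plausible that the rank may grow as in their Theorem~3. They also expect the Wachter law to break down once the rank is comparable to $M$.

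In this paper, we determine the admissible growth. The critical exponent of the rank is $1/3$, so that rank $o(M)$ is not sufficient for the Airy$_1$ limit. We also show that small rank is not necessary for either limit: both hold for many dynamics of full rank. The controlling quantity is the phase of $\det(\I-\sum_i\Gam_iz^i)$ on the unit circle.

\subsection{Related works}

Our method comes from a different problem. To detect a filtered low-rank signal, Rosuel, Vallet, Loubaton and Mestre \cite{RVLM} replace a stable filter by a circular convolution, and use the regularity of its transfer function to move each Fourier frequency to the centre of its band. This yields a Wishart matrix which is close in spectral norm to the matrix of interest, and the eigenvalues follow. We keep this scheme, but move the frequencies to random positions that depend on the filter.

The closest earlier work is \cite{BG1,BG2}. It shows that, for white noise increments, replacing the cyclic shift by a Haar orthogonal matrix gives exactly a Jacobi ensemble. The case $\Gam_i=\mathbf 0$ of \eqref{eq:exact} below is theirs. Our proof uses their reduction to a smaller orthogonal group, which is of the type studied in \cite{Neretin}, and a matrix integral in the manner of \cite{Hua}. The new point is that weighting the Haar measure by the inverse Jacobian of the autoregression removes the $\Gam_i$ altogether. This Jacobian is classical \cite{Whittle}. For fixed $M$, the effect of the $\Gam_i$ appears in Johansen's small sample correction \cite{Joh02}.

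Section \ref{sec:model} states the assumptions, and Section \ref{sec:informal} explains informally why the phase appears. Section \ref{sec:approx} contains the approximation results. They are applied to the tests in Section \ref{sec:tests} and illustrated in Section \ref{sec:examples}. The proofs are in the appendices.

\textit{Notations.} The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\sigma_{\min}$ is the least singular value. Time series are stored as columns, and $\Span$ is the column span. The orthogonal projector on a subspace $\Ac$ is $\P_\Ac$, and $\P_\Ac^\perp=\I-\P_\Ac$. The singular values of $\P_\Ac\P_\Bc$ are $s_1(\Ac,\Bc)\geq s_2(\Ac,\Bc)\geq\ldots$ The positive constants $C$ (large) and $\kappa$ (small) do not depend on $M$ and may change from line to line. We write w.h.p.\ for ``with probability tending to one''.

\section{Model and assumptions}\label{sec:model}

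We fix $k\geq2$ and work under $\mathcal H_0$. The $\eps_t$ are i.i.d.\ $\mathcal N(\mathbf 0,\Lam)$ with $\Lam$ positive definite. Canonical correlations are unchanged when $\x_t$ is replaced by $\Lam^{-1/2}\x_t$. We therefore take $\Lam=\I$, and all assumptions refer to these coordinates. Write
\[
\Big(\I-\sum_{i=1}^{k-1}\Gam_iz^i\Big)^{-1}=\sum_{j\geq0}\Ps_jz^j .
\]

\begin{assumption}\label{as:stable}
There are constants $C_0$ and $\rho\in(0,1)$ such that $\|\Ps_j\|\leq C_0\rho^j$ for all $j$ and $M$.
\end{assumption}

The $\Gam_i$ are fixed polynomials in the $\Ps_j$, so their norms are bounded. Their rank is not restricted. Unless stated otherwise, $\y_t=\Delta\x_t$ is the stationary solution
\[
\y_t=\mub_0+\sum_{j\geq0}\Ps_j\eps_{t-j},\qquad \mub_0=\sum_{j\geq0}\Ps_j\mub,
\]
while $\mub$ and $\x_0$ are arbitrary.

\begin{assumption}\label{as:regime}
$N=N(M)$ satisfies $N/M\to\tau\in(k+1,\infty)$ as $M\to\infty$.
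\end{assumption}

Both assumptions are in force throughout. The polynomial
\[
g(z)=\det\Big(\I-\sum_{i=1}^{k-1}\Gam_iz^i\Big)=\prod_a(1-\rho_az)
\]
has degree at most $(k-1)M$, and $|\rho_a|\leq\rho$. We define its \emph{phase} $\psi$ and the size $m$ of this phase by
\[
\psi(\omega)=-\sum_a\arg(1-\rho_a\erm^{\irm\omega})=\sum_{l\geq1}\frac{\sin l\omega}{l}\sum_a\rho_a^l,\qquad m=\max_\omega|\psi(\omega)| .
\]
Each factor contributes at most $\pi/2$, and $\deg g\leq\sum_ii\rank\Gam_i$. Hence
\begin{equation}\label{eq:rank}
m\leq\frac\pi2(k-1)\,r,\qquad r=\sum_{i=1}^{k-1}\rank\Gam_i .
\end{equation}
There is no converse inequality, because the contributions of the roots may cancel.

The limits are expressed through
\[
c=\frac{M}{N-(k-2)M},\qquad\lambda_\pm=c\left(\sqrt{2(1-c)}\pm\sqrt{1-2c}\right)^2,\qquad
\sigma_N=\left(\frac{4c^2\lambda_+^2(1-\lambda_+)^2}{M^2(\lambda_+-\lambda_-)}\right)^{1/3}.
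\]
The Wachter law has density $\sqrt{(\lambda_+-x)(x-\lambda_-)}/(2\pi c\,x(1-x))$ on $[\lambda_-,\lambda_+]$. The Airy$_1$ process $\mathfrak a_1>\mathfrak a_2>\ldots$ is the edge limit of the Gaussian orthogonal ensemble, and $\mathfrak a_1$ has the Tracy--Widom law.

For $D\geq2q$, we denote by $\Jc(q,D)$ the law of the ordered squared canonical correlations between independent uniformly distributed subspaces of $\mathbb R^{D+q-1}$ of dimensions $q$ and $2q-1$. This is a Jacobi ensemble.

\section{Informal presentation of the role of the phase}\label{sec:informal}

After periodization, the increments solve $\Y-\sum_i\L^i\Y\Gam_i^T=\E$, where $\L$ is a cyclic shift and $\E$ is white noise. Suppose that $\L$ is replaced by a Haar orthogonal matrix $\U$. The joint density of $(\U,\Y)$ is then the product of two factors.

The first factor is Gaussian, and depends on $\U$ only through the regressors $\U\Y,\ldots,\U^{k-1}\Y$. It turns out that the canonical correlations are independent of these. The second factor is the Jacobian $\det g(\U)$. It cancels if the law of $\U$ is weighted by $1/\det g(\U)$, and the $\Gam_i$ then have no effect at all.

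The weight displaces the eigenangle of $\U$ near $\omega$ by about $-2\psi(\omega)/N$. Returning to the equally spaced angles of $\L$ thus moves the canonical correlations by $\Oc(m/N)$, up to a logarithmic term. The bulk of the spectrum tolerates a displacement $o(1)$, and the edge a displacement $o(N^{-2/3})$. This gives the thresholds $N$ and $N^{1/3}$.

\section{Approximation results for the canonical correlations}\label{sec:approx}

\subsection{Periodization}

Let $K=\lceil C_1\log N\rceil$ with $C_1$ large, and let $n=N+K-1$. We place the times $1-K,\ldots,N$ on a circle. Let $\Ec$ be the $n$--dimensional space of real sequences on this circle with zero sum, and let $\L$ be the cyclic lag operator on $\Ec$. Its eigenangles in $(0,\pi)$ are $\omega_j=2\pi j/(n+1)$.

Let $\E$ be the $n\times M$ standard Gaussian matrix obtained by centring $\eps_{1-K},\ldots,\eps_N$. Let $\f$ be $\sqrt{n+1}$ times the centred unit impulse at time $N$. For an orthogonal operator $\U$ on $\Ec$ without the eigenvalue $1$, put
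\[
\Y_\U=\sum_{j\geq0}\U^j\E\Ps_j^T,\qquad \S_\U=\U(\I-\U)^{-1}.
\]
Thus $\Y_\L$ is the centred periodized process, and $\S_\L$ is the summation operator.

Given an $n\times M$ matrix $\Y$, a vector $\v\in\Ec$ and a nonzero $\d\in\mathbb R^M$, define
\begin{align*}
\Dc&=\Span(\Y,\ldots,\U^{k-2}\Y), & \Zc&=\U\Dc, & \Vc&=\Dc+\Zc,\\
\Dc^+&=\Dc+\Span(\v,\ldots,\U^{K-1}\v), & \Zc^+&=\U\Dc^+, & \Vc^+&=\Dc^++\Zc^+,
\end{align*}
as well as
\[
\Vc^-=(\I-\U)\Dc+\Y\d^\perp,\qquad \Wc=\S_\U\Vc,\qquad\Wc^\pm=\S_\U\Vc^\pm .
\]
Since $\S_\U(\I-\U)=\U$, we have $\Wc=\Zc+\Span(\S_\U\Y)$. So $\Zc$ plays the role of the regressors, $\Vc$ adds the increments to them, and $\Wc$ adds the levels. Discarding the unit correlations due to the regressors, we set
\[
s_i(\U,\Y)=s_{(k-1)M+i}(\Vc,\Wc),\quad s_i^-(\U,\Y)=s_{(k-1)M+i}(\Vc,\Wc^-),\quad s_i^+(\U,\Y,\v)=s_{(k-1)M+K+i}(\Vc^+,\Wc^+).
\]
An ordered list of correlations is extended by $1$ to the left and by $0$ to the right.

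From now on, $\d$ is $\mub_0$ plus the time average of the periodized process. It is independent of $\E$, and we condition on it. We also put $R=K+2k+2$.

\begin{proposition}\label{prop:per}
W.h.p., for all $i$, both $\sqrt{\lambda_i}$ and $\sqrt{\tilde\lambda_i}$ lie between $s_{i+R}(\L,\Y_\L)-N^{-5}$ and $s_{i-R}(\L,\Y_\L)+N^{-5}$. Moreover, for each fixed $i$, w.h.p.
\begin{equation}\label{eq:sandwich}
s_i^-(\L,\Y_\L)-\Oc_P(K/N)\leq\sqrt{\lambda_i}\leq s_i^+(\L,\Y_\L,\f)+N^{-5}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:per}.
\end{IEEEproof}

\subsection{A solvable model}

Let $\U$ have a density proportional to $1/\det g(\U)$ with respect to the Haar measure on $\{\U:-\U\in SO(n)\}$. Let $\v$ be standard Gaussian in $\Ec$, and let $\U,\E,\v$ be independent. The following result holds for finite $n$.

\begin{proposition}\label{prop:exact}
Whatever the stable matrices $\Gam_i$,
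\begin{equation}\label{eq:exact}
\big(s_i(\U,\Y_\U)^2\big)_i\sim\Jc\big(M,n-(k-1)M\big),\qquad
\big(s_i^+(\U,\Y_\U,\v)^2\big)_i\sim\Jc\big(M+1,n-(k-1)M-K\big).
\end{equation}
Furthermore, $(s_i^-(\U,\Y_\U)^2)_i$ dominates coordinatewise a vector with law $\Jc(M-1,n-(k-1)M)$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:exact}.
\end{IEEEproof}

The dynamics are now carried entirely by the eigenangles $\theta_1<\theta_2<\ldots$ of $\U$ in $(0,\pi)$, which can be located precisely.

\begin{proposition}\label{prop:angles}
W.h.p.,
\[
\max_j\Big|\omega_j-\theta_j-\frac{2\psi(\theta_j)}{n}\Big|\leq\frac{C\log n}{n}.
\]
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:angles}.
\end{IEEEproof}

\subsection{Comparison of the two models}\label{sec:coupling}

We draw the $\theta_j$ independently of the data, and give $\U$ the invariant planes of $\L$, with angles $\theta_j$ in place of $\omega_j$. When $n$ is odd, both operators also equal $-1$ on the remaining line. Since $\|\U^j-\L^j\|\leq j\|\U-\L\|$, Proposition \ref{prop:angles} and Assumption \ref{as:stable} give, w.h.p.,
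\begin{equation}\label{eq:close}
\|\U-\L\|+\frac{\|\Y_\U-\Y_\L\|}{\sqrt n}\leq C\delta,\qquad\delta=\frac{m+\log N}{N}.
\end{equation}

A common rotation of $\U,\L,\E,\f,\v$ changes no canonical correlation, so we may apply an independent Haar rotation whenever convenient. After it, $(\U,\E,\v)$ has the law of Proposition \ref{prop:exact}. Given $(\U,\E,\v)$, the components of $\f$ in the invariant planes of $\U$ are then independent and uniform on circles of radius $\sqrt2$. On the remaining line, if there is one, the component is an independent sign.

\begin{theorem}\label{th:bulk}
The data can be coupled with $(\xi_i)\sim\Jc(M,n-(k-1)M)$ so that, w.h.p., for all $i$,
\[
\xi_{i+R}-C\delta\leq\lambda_i\leq\xi_{i-R}+C\delta .
\]
The same bounds hold for $\tilde\lambda_i$.
\end{theorem}
\begin{IEEEproof}
There is nothing to prove unless $\delta$ is smaller than a suitable constant. In that case, \eqref{eq:close} and Lemmas \ref{lem:regular} and \ref{lem:perturb} of Appendix \ref{app:useful} give $\max_i|s_i(\L,\Y_\L)-s_i(\U,\Y_\U)|\leq C\delta$ w.h.p. Propositions \ref{prop:per} and \ref{prop:exact} conclude the proof.
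\end{IEEEproof}

Since $R=\Oc(\log N)$, Lemma \ref{lem:jacobi} yields the following consequence.

\begin{corollary}\label{cor:wachter}
If $m=o(N)$, the empirical distributions of the $\lambda_i$ and of the $\tilde\lambda_i$ converge weakly in probability to the Wachter law.
\end{corollary}

\section{The range of validity of the tests}\label{sec:tests}

The shift of indices in Theorem \ref{th:bulk} is too large to locate $\lambda_1$. It can be removed, with no condition on the rank.

\begin{theorem}\label{th:edge}
If $m=\Oc(N^\alpha)$ for some $\alpha<1/3$, then for every fixed $\ell$,
\begin{equation}\label{eq:airy}
\Big(\frac{\lambda_i-\lambda_+}{\sigma_N}\Big)_{i\leq\ell}\xrightarrow[M\to\infty]{\mathcal D}(\mathfrak a_i)_{i\leq\ell}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:edge}.
\end{IEEEproof}

The modified statistic joins the end of the sample to its beginning. We control this junction under a rank condition, and stationarity is then not needed.

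\begin{theorem}\label{th:modified}
Assume that $r=\Oc(N^\alpha)$ for some $\alpha<1/3$. Let the initial values be arbitrary, subject to $\|\Gam_i(\y_t-\mub_0)\|=\Oc_P(\sqrt{1+r})$ for all $i$ and $2-k\leq t\leq0$. Then \eqref{eq:airy} holds for the $\tilde\lambda_i$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:modified}.
\end{IEEEproof}

\begin{remark}
The stationary start satisfies this condition. The setting of \cite[Conj.~26]{BG2} is also covered. There the ranks, the norms and the initial terms are bounded, and the zeros of $g$ stay away from the unit disc. Assumption \ref{as:stable} then follows from Cramer's rule on the space of bounded dimension that carries the $\Gam_i$.
\end{remark}

The next result shows that the displacement $m/N$ in Theorem \ref{th:bulk} does occur. In its setting, $m$ is comparable to $\Tr\Gam_1$.

\begin{theorem}\label{th:sharp}
There are $\eta_0,\kappa,C>0$, depending only on $k$ and $\tau$, with the following property. Let $\Gam_1$ be symmetric positive semidefinite with $\|\Gam_1\|\leq\eta_0$, and let the other $\Gam_i$ vanish. Then the data can be coupled with $(\xi_i)\sim\Jc(M,n-(k-1)M)$ so that, w.h.p., for all $i\leq M-R$,
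\[
\min(\lambda_i,\tilde\lambda_i)\geq\xi_{i+R}+\kappa\frac{\Tr\Gam_1}{N}-\frac{C\log N}{N}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:sharp}.
\end{IEEEproof}

For these matrices, the Wachter law therefore holds if and only if $\Tr\Gam_1=o(N)$. We can now answer the question about the rank.

\begin{corollary}\label{cor:rank}
Consider the test which rejects when $(\lambda_1-\lambda_+)/\sigma_N$ exceeds a Tracy--Widom quantile, or the same test based on $\tilde\lambda_1$.
\begin{itemize}
\item If $r=\Oc(N^\alpha)$ with $\alpha<1/3$, it has the nominal asymptotic level.
\item For every $\alpha\in(1/3,1)$, there are dynamics with $r=\lceil N^\alpha\rceil$, satisfying Assumption \ref{as:stable}, under which it rejects $\mathcal H_0$ with probability tending to one.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
The first claim follows from \eqref{eq:rank} and Theorems \ref{th:edge} and \ref{th:modified}. For the second, let $\Gam_1$ be $\eta_0$ times an orthogonal projector of rank $\lceil N^\alpha\rceil$. By Lemma \ref{lem:jacobi}, $\xi_{R+1}\geq\lambda_+-N^{-2/3+\epsilon}$ w.h.p.\ for every $\epsilon>0$. Theorem \ref{th:sharp} then gives $\min(\lambda_1,\tilde\lambda_1)\geq\lambda_++\kappa N^{\alpha-1}$ w.h.p., while $\sigma_N$ is of order $N^{-2/3}$.
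\end{IEEEproof}

\begin{remark}
The failure is not due to the stationary start. Initial values of polynomial size change $\y_t$ by at most $N^{-10}$ for $t>C\log N$, and the proof of Proposition \ref{prop:per} tolerates such errors. Deleting the earlier observations changes $n$ and $R$ by $\Oc(\log N)$ only.
\end{remark}

\section{Examples}\label{sec:examples}

We take $k=2$, so that $\sum_a\rho_a^l=\Tr\Gam_1^l$.

\subsection{Network dynamics}

Let $\Gam_1$ be the weighted adjacency matrix of a directed network, with $\|\Gam_1\|\leq\rho$. If the network has no directed cycle, then $m=0$. If its shortest cycle has length $L$, then $m\leq M\rho^L/(1-\rho)$. So Theorem \ref{th:edge} applies to networks whose girth exceeds a large multiple of $\log M$, whatever their rank.

\subsection{Two filters with the same singular values}

Fix $0<\eta\leq\eta_0$. Let $\Gam_1$ be $\eta$ times a permutation matrix. Each cycle of length $l$ contributes a factor $1-\eta^lz^l$ to $g$, so $m$ is at most $\pi/2$ times the number of cycles.

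A uniformly chosen permutation has $\Oc_P(\log M)$ cycles, and Johansen's test then has the nominal level. For the identity permutation, it rejects with probability tending to one, and even the Wachter law fails. The two matrices have the same rank and the same singular values.

\section{Conclusion}

We have shown that stable short-run dynamics move Johansen's canonical correlations by an amount controlled by the phase of one determinant, and that this bound is attained. The Wachter law holds for $m=o(N)$, the Airy$_1$ limit holds for $m$ below the exponent $1/3$, and $1/3$ is the exact exponent for the rank.

The conditions on $m$ are sharp as bounds on its size, but we do not claim that they are necessary for each individual filter. We have not identified the limits when $m$ is of order $N^{1/3}$ or $N$, and Gaussianity is essential to the proofs.

\appendices

\section{Useful results}\label{app:useful}

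We use three standard properties of $s_j(\Ac,\Bc)$. It increases with each subspace. Removing one dimension from a subspace leaves it at least equal to the former $s_{j+1}$. Finally, it is $1$--Lipschitz in each projector.

The following lemma is the Gaussian case of \cite[Th.~2.5]{Yang}; see also \cite{Johnstone}.

\begin{lemma}\label{lem:jacobi}
Let $(\xi_i)\sim\Jc(q,D)$ with $q=M+\Oc(1)$ and $D=N-(k-1)M+\Oc(\log N)$. Then \eqref{eq:airy} holds for the $\xi_i$. For every $\epsilon>0$, w.h.p.
\[
|\xi_i-\gamma_i|\leq N^{-2/3+\epsilon}\min(i,q+1-i)^{-1/3}\qquad\text{for all }i.
\]
Here the $\gamma_i$ are the quantiles of a Wachter law with edges $\lambda_\pm+\Oc(\log N/N)$, and $\gamma_1-\gamma_i$ is of order $((i-1)/N)^{2/3}$.
\end{lemma}

Put $\W=[\Y,\ldots,\U^{k-1}\Y]$ and $\W^+=[\W,\v,\ldots,\U^K\v]$. We call $(\U,\Y)$ \emph{$\kappa$--regular} if
\[
\|\Y\|\leq\sqrt n/\kappa,\qquad\sigma_{\min}(\W)\geq\kappa\sqrt n,\qquad\|(\I-\U)\z\|\geq\kappa\|\z\|\ \text{ for all }\z\perp\Vc^- .
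\]
We call $(\U,\Y,\v)$ $\kappa$--regular if, in addition, $\|\v\|\leq\sqrt n/\kappa$ and $\sigma_{\min}(\W^+)\geq\kappa\sqrt n$.

\begin{lemma}\label{lem:regular}
There is $\kappa>0$ such that $(\L,\Y_\L,\f)$ and $(\L,\Y_\L,\v)$ are $\kappa$--regular w.h.p.
\end{lemma}
\begin{IEEEproof}
Write $\Y=\Y_\L$. W.h.p.\ $\|\E\|\leq C\sqrt n$, and hence $\|\Y\|\leq C\sqrt n$. Since $\E=\Y-\sum_i\L^i\Y\Gam_i^T$, the covariance matrix of the entries of $\Y$ is at least $\kappa^2\I$.

We use the following net argument twice. Let $\G$ have $h\leq n$ columns and satisfy $\|\G\|\leq C\sqrt n$ w.h.p. Suppose that, for each unit $\a$, the vector $\G\a$ is centred Gaussian with at least $h'=h+\lceil\kappa n\rceil$ covariance eigenvalues above $\kappa^2$. Then $\mathbb P(\|\G\a\|\leq2t\sqrt n)\leq(Ct)^{h'}$, and the unit sphere has a $t/C$--net with $(C/t)^h$ points. For a small constant $t$, it follows that $\sigma_{\min}(\G)\geq t\sqrt n$ w.h.p.

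First, let $\a=(\a_0,\ldots,\a_{k-1})$ be a unit vector and let $\a(z)=\sum_i\a_iz^i$. The covariance of $\W\a$ dominates $\kappa^2$ times an operator with eigenvalues $\|\a(\erm^{\irm\omega_j})\|^2$, $j=1,\ldots,n$. The component of $\a(z)$ along the largest $\a_i$ is a scalar polynomial of degree less than $k$ with a coefficient at least $k^{-1/2}$. On the unit circle it is bounded below away from its zeros. So for any $\epsilon>0$, all but $\epsilon n$ of these eigenvalues exceed a constant that depends only on $\epsilon$ and $k$.

Projecting out the $K+1$ lags of $\f$, or of $\v$ after conditioning on it, loses at most $K+1$ further eigenvalues. Since $\tau>k$, the net argument bounds the least singular value of the projected matrix $\W$. The Gram matrix of the lags is $n(\I+o_P(1))$ in both cases. Together with $\|\W\|\leq C\sqrt n$, this gives $\sigma_{\min}(\W^+)\geq\kappa\sqrt n$.

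Second, let $\Ec_0$ be a sum of invariant planes of $\L$ with the smallest angles, of dimension between $M/4$ and $M/2$. The net argument gives $\|\P_{\d^\perp}\Y^T\z_0\|\geq\kappa\sqrt n\|\z_0\|$ for all $\z_0\in\Ec_0$, w.h.p. Let $\z\perp\Vc^-$, and write $\z=\z_0+\z_1$ with $\z_0\in\Ec_0$ and $\z_1\perp\Ec_0$. Then $\P_{\d^\perp}\Y^T\z=\mathbf 0$, so $\|\z_0\|\leq C\|\z_1\|$. Finally, $\|(\I-\L)\z\|\geq\kappa\|\z_1\|$.
\end{IEEEproof}

\begin{lemma}\label{lem:perturb}
Let $(\U,\Y)$ be $\kappa$--regular. Suppose that $\|\U-\U_1\|+n^{-1/2}\|\Y-\Y_1\|\leq\epsilon$, where $\epsilon$ is small enough in terms of $\kappa$ and $k$. Then $(\U_1,\Y_1)$ is $\kappa/2$--regular, and the $s_i$ and $s_i^-$ of the two pairs differ by at most $C\epsilon$. The same holds for triples with a common $\v$ and for the $s_i^+$, with $K^{3/2}\epsilon$ in place of $\epsilon$.
\end{lemma}
\begin{IEEEproof}
The matrices $\W$ and $\W^+$ change by at most $C\epsilon\sqrt n$ and $CK^{3/2}\epsilon\sqrt n$. Each $\Xc\in\{\Vc^-,\Vc,\Vc^+\}$ is the image of a fixed subspace under one of them. So $\P_\Xc$ changes by $\Oc(\epsilon)$, or by $\Oc(K^{3/2}\epsilon)$ for $\Vc^+$.

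Since $\S_\U^T=(\U-\I)^{-1}$, we have
\begin{equation}\label{eq:dual}
(\S_\U\Xc)^\perp=(\I-\U)\Xc^\perp .
\end{equation}
As $\Xc\supset\Vc^-$, the operator $\I-\U$ is bounded below by $\kappa$ on $\Xc^\perp$. Hence this lower bound persists with $\kappa/2$, and the projector on $\S_\U\Xc$ changes by the same order as $\P_\Xc$.
\end{IEEEproof}

For a $\kappa$--regular pair, \eqref{eq:dual} also gives
\begin{equation}\label{eq:bounded}
\|\P_\Wc^\perp\S_\U\|\leq1/\kappa,\qquad\text{while}\qquad\|\S_\U^{-1}\|=\|\U^{-1}-\I\|\leq2 .
\end{equation}

\section{Proof of Proposition \ref{prop:per}}\label{app:per}

Write $\Y=\Y_\L$. For $2-k\leq t\leq N$, the difference between $\y_t-\mub_0$ and the periodized process involves only the $\Ps_j$ with $j>K-k$. If $C_1$ is large, these differences are all at most $N^{-10}$ w.h.p.

Up to such errors, $\y_t$ is $\d$ plus row $t$ of $\Y$. Since $(\L^{-1}-\I)\S_\L=\I$, the level $\x_{t-1}$ is, up to an error $N^{-9}$, a constant plus $t\d$ plus row $t$ of $\S_\L\Y$. On the times $1,\ldots,N$, the sequence $-\sqrt{n+1}\,\S_\L\f$ equals $t$ plus a constant.

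Restricting to these times and centring amounts to projecting out $\L\f,\ldots,\L^K\f$. With the spaces built on $(\L,\Y,\f)$, Johansen's procedure for the periodized data therefore compares
\[
\Ac=\Zc^++\Span(\Y)\qquad\text{and}\qquad\Bc=\Zc^++\Span\big(\S_\L\Y-\sqrt{n+1}\,\S_\L\f\d^T\big).
\]
The spanning matrix of $\Ac$ is a submatrix of $\W^+$. Since $\L^i=\S_\L(\L^{i-1}-\L^i)$, that of $\Bc$ is $\S_\L\W^+$ times a matrix whose least singular value is at least $\kappa/K$, for every $\d$. By Lemma \ref{lem:regular}, both have least singular value at least $1$ w.h.p. Consequently, w.h.p.,
\[
\max_i\big|\sqrt{\lambda_i}-s_{(k-1)M+K+i}(\Ac,\Bc)\big|\leq N^{-5}.
\]

Now $\Ac\subset\Vc^+$ and $\Bc\subset\Wc^+$ have codimension one, which gives the upper bound in \eqref{eq:sandwich}. Also $\Vc\subset\Vc^+$ and $\Wc\subset\Wc^+$ have codimension $K+1$. Interlacing gives the first claim for $\lambda_i$, with the shift $K+2$.

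The pairs of subspaces of $\mathbb R^N$ that define $\lambda_i$ and $\tilde\lambda_i$ coincide once the trend and the first $k-1$ coordinate vectors are added to each subspace. This costs a further shift of at most $2k$.

For the lower bound, let $\p_h\in\Vc\ominus\Zc$ and $\q_h\in\Wc^-\ominus\Zc$, $h\leq i$, be orthonormal canonical vectors for the $s_h^-$. They are chosen at random when they are not unique. The law of $\Y$ is shift invariant, so
\[
\mathbb E\langle\p_h,\L^j\f\rangle^2=\mathbb E\langle\q_h,\L^j\f\rangle^2=1 .
\]
The vectors $\P_\Zc^\perp\L^j\f$, $1\leq j\leq K$, span $\Zc^+\ominus\Zc$, and their matrix has least singular value at least $\kappa\sqrt n$. Hence $\|\P_{\Zc^+}\p_h\|^2$ and $\|\P_{\Zc^+}\q_h\|^2$ are $\Oc_P(K/n)$.

Projecting out $\Zc^+$ thus changes all inner products among these vectors by $\Oc_P(K/n)$. Since $\Vc\subset\Ac$ and $\Wc^-\subset\Bc$, the projected vectors lie in $\Ac\ominus\Zc^+$ and $\Bc\ominus\Zc^+$. Monotonicity concludes the proof.

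\section{Proof of Proposition \ref{prop:exact}}\label{app:exact}

\subsection{Cancellation of the Jacobian}

The map $\Y\mapsto\Y-\sum_i\U^i\Y\Gam_i^T$ has determinant $\det g(\U)>0$. So the density of $(\U,\Y_\U,\v)$ with respect to the Haar and Lebesgue measures is proportional to
\[
\exp\Big(-\frac12\Big\|\Y-\sum_{i=1}^{k-1}\U^i\Y\Gam_i^T\Big\|_F^2-\frac12\|\v\|^2\Big).
\]
This is a function of the \emph{head} $(\Y,\v,\U|_\Dc)$.

Under the Haar measure, the head can be revealed one vector at a time. This shows that $\W$ has full column rank almost surely. It also shows that, given the head, $\U|_{\Dc^\perp}$ is uniform among the isometries onto $\Zc^\perp$ with the required orientation. A density that depends only on the head does not change this conditional law. The same holds for the enlarged head $(\Y,\v,\U|_{\Dc^+})$.

\subsection{Removal of the regressors}

The operator $\I-\U\P_\Dc$ is invertible. Indeed, $\w=\U\P_\Dc\w$ forces $\w\in\Dc$ and then $\U\w=\w$. For $\z\in\Zc^\perp$, put
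\[
\w=(\I-\U\P_\Dc)^{-1}\z,\qquad\The\z=\P_\Dc^\perp\w .
\]
The decomposition $\w=\z+\U\P_\Dc\w$ is orthogonal, so $\P_\Zc^\perp\w=\z$ and $\|\The\z\|=\|\z\|$. Thus $\The$ is an isometry from $\Zc^\perp$ onto $\Dc^\perp$, determined by the head, and $\U'=\U\The$ is an orthogonal operator on $\Zc^\perp$.

We have $(\I-\U)\w=(\I-\U')\z$, and therefore $\P_\Zc^\perp(\I-\U)^{-1}(\I-\U')\z=\z$. It follows that $\I-\U'$ is invertible and that
\begin{equation}\label{eq:compress}
\P_\Zc^\perp\S_\U=\S_{\U'},\qquad\U^{-1}=\The\U'^{-1}\qquad\text{on }\Zc^\perp .
\end{equation}
Given the head, $\U'$ is uniform on one component of the orthogonal group. As $1$ is not an eigenvalue, this is the component where $\det(-\U')=1$.

Let $\Fc=\Vc\ominus\Zc$, which has dimension $M$ and is determined by the head. By \eqref{eq:compress} and a dimension count, $\Wc\ominus\Zc=\S_{\U'}\Fc$. Hence $s_i(\U,\Y)=s_i(\Fc,\S_{\U'}\Fc)$. The same argument with the enlarged head applies to the $s_i^+$.

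Finally, $\Fc\cap\Vc^-$ contains a subspace $\Fc^-$ of dimension $M-1$ determined by the head, and $\S_{\U'}\Fc^-\subset\Wc^-\ominus\Zc$. So $s_i^-(\U,\Y)\geq s_i(\Fc^-,\S_{\U'}\Fc^-)$.

\subsection{The case without regressors}

It remains to show that $(s_i(\Fc,\S_{\U'}\Fc)^2)_i\sim\Jc(q,D)$ when $\Fc\subset\mathbb R^D$ is a fixed subspace of dimension $q$ and $-\U'$ is Haar on $SO(D)$. This is due to \cite{BG1}, and we recall a short derivation.

The skew-symmetric matrix $\K=\I+2\S_{\U'}$ has density proportional to $\det(\I+\K)^{-(D-1)}$, see \cite{Hua}. Relative to $\Fc\oplus\Fc^\perp$, write
\[
\K=\begin{pmatrix}\A&-\B^T\\ \B&\D\end{pmatrix},\qquad\R=\B(\I-\A)^{-1}.
\]
Then $\S_{\U'}\Fc$ is the graph of $-\R$, so the squared correlations are the eigenvalues of $(\I+\R^T\R)^{-1}$. Moreover,
\[
\det(\I+\K)=\det(\I+\A)\det(\I+\R\R^T+\D'),
\]
where $\D'$ is a skew-symmetric translate of $\D$.

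Integrating over $\D'$ shows that $\R$ has density proportional to $\det(\I+\R^T\R)^{-(D+q-1)/2}$. This is the law of $\G_1(\G_2^T\G_2)^{-1/2}$ for independent standard Gaussian matrices of sizes $(D-q)\times q$ and $(2q-1)\times q$. The squared correlations are thus distributed as the eigenvalues of $\G_2^T\G_2(\G_1^T\G_1+\G_2^T\G_2)^{-1}$, whose law is $\Jc(q,D)$.

\section{Proof of Proposition \ref{prop:angles}}\label{app:angles}

By Weyl's integration formula, the $\lfloor n/2\rfloor$ angles have density proportional to
\[
\prod_{i<j}(\cos\theta_i-\cos\theta_j)^2\prod_j\frac{w(\theta_j)}{|g(\erm^{\irm\theta_j})|^2},
\]
where $w=1$ for even $n$ and $w(\theta)=\cos^2(\theta/2)$ for odd $n$. This is an orthogonal polynomial ensemble with a Bernstein--Szeg\H{o} weight.

Put $\Phi(\theta)=(n-1)\theta/2+\psi(\theta)$. Since $\deg g<n-2$, \cite[Th.~2.6]{Szego} shows that the orthonormal functions of degrees $\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor-1$ are $\sqrt{2/\pi}\cos(\Phi(\theta)\pm\theta/2)$. By the Christoffel--Darboux formula, the angles form a determinantal process with projection kernel
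\[
\mathcal K(\theta,\theta')=\frac1{2\pi}\left(\frac{\sin(\Phi(\theta)-\Phi(\theta'))}{\sin\frac{\theta-\theta'}2}+\frac{\sin(\Phi(\theta)+\Phi(\theta'))}{\sin\frac{\theta+\theta'}2}\right).
\]
The function $\Phi$ is $Cn$--Lipschitz, with $\Phi(0)=0$ and $2\Phi(\pi)=(n-1)\pi$. Therefore
\[
|\mathcal K(\theta,\theta')|\leq C\min\big(n,|\theta-\theta'|^{-1}\big),\qquad
\Big|\mathcal K(\theta,\theta)-\frac1\pi\frac{d\Phi}{d\theta}\Big|\leq C\min\Big(n,\frac1{\sin\theta}\Big).
\]

The number of angles in $(0,\theta]$ thus has mean $\Phi(\theta)/\pi+\Oc(\log n)$ and variance $\int_0^\theta\int_\theta^\pi\mathcal K^2=\Oc(\log n)$. It is distributed as a sum of independent Bernoulli variables \cite{HKPV}. As in \cite{Meckes}, we apply Bernstein's inequality on a grid of $n$ points and use monotonicity. This gives $\max_j|j-\Phi(\theta_j)/\pi|\leq C\log n$ w.h.p. Multiplying by $2\pi/(n+1)$ proves the claim.

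\section{Proof of Theorem \ref{th:edge}}\label{app:edge}

\subsection{Two resolvent estimates}

We work in the solvable model, with $\Y=\Y_\U$. Fix $x\in\mathbb R$, and put
\[
s=(\lambda_++x\sigma_N)^{1/2},\qquad\J=\begin{pmatrix}s\I&-\I\\-\I&s\I\end{pmatrix}\ \text{ on }\Ec\oplus\Ec .
\]
Let $\H$ and $\H^+$ be the compressions of $\J$ to $\Vc\oplus\Wc$ and $\Vc^+\oplus\Wc^+$. Their inverses are extended by zero. The eigenvalues of $\H$ are the $s\pm s_j(\Vc,\Wc)$. Its number of negative eigenvalues therefore counts the correlations above $s$.

\begin{lemma}\label{lem:resolvent}
For every $\epsilon>0$, w.h.p.\ $\Tr|\H|^{-1}\leq CN$ and $\|\H^{-1}\|_F\leq N^{2/3+\epsilon}$. If $\T_0$ is a linear map on $\Vc$ determined by the head, and $\T=\T_0\oplus\T_0\S_\U^{-1}$, then
\[
\big\|\T|\H|^{-1/2}\big\|_F=\Oc_P(\|\T_0\|_F).
\]
The same holds for $\H^+$ and the enlarged head.
\end{lemma}
\begin{IEEEproof}
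We apply Proposition \ref{prop:exact} and Lemma \ref{lem:jacobi}. The $\mathfrak a_i$ have no atoms and tend to $-\infty$, so $\min_i|s-s_i|\geq N^{-2/3-\epsilon/2}$ w.h.p. Also, w.h.p., $s-s_i\geq\kappa(i/N)^{2/3}$ for all $i\geq N^{\epsilon/2}$. Summing, with $\epsilon$ small, gives the first two bounds.

On $\Zc\oplus\Zc$, the eigenvalues of $\H$ are $s\pm1$. This part contributes at most $C\|\T_0\|_F^2$ to the squared norm. The other eigenvectors are $(\p_i,\pm\q_i)/\sqrt2$, where $\p_i,\q_i\in\Zc^\perp$ are the canonical vectors. Extend $\T_0$ by zero on $\Vc^\perp$. By \eqref{eq:compress},
\[
\T_0\S_\U^{-1}\q_i=\T_0\The\U'^{-1}\q_i-\T_0\q_i .
\]

Condition on the head and on all the $s_i$. The law of $\U'$ is still invariant under conjugation by $O(\Fc)\times O(\Vc^\perp)$, and both $\Fc$ and $\Vc^\perp$ have dimension at least $M$. So each of the unit vectors $\p_i$, $\q_i$ and $\U'^{-1}\q_i$ has second moment matrix at most $\I/M$. The conditional expectation of the squared norm is therefore at most
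\[
C\|\T_0\|_F^2\Big(1+\frac1M\sum_i|s-s_i|^{-1}\Big),
\]
and the bracket is bounded w.h.p.
\end{IEEEproof}

\subsection{Replacement of the impulse by a Gaussian vector}

Since $K^{3/2}\delta\to0$, Lemmas \ref{lem:regular} and \ref{lem:perturb} show that $(\U,\Y,\v)$ and $(\U,\Y,\f)$ are regular w.h.p. We claim that, w.h.p.,
\begin{equation}\label{eq:replace}
\#\{i:s_i^+(\U,\Y,\f)>s\}=\#\{i:s_i^+(\U,\Y,\v)>s\}.
\end{equation}

For $\z\in\{\v,\f\}$, let $\G(\z)$ be the matrix with the $2K+2$ columns
\[
n^{-1/2}\big(\P_\Vc^\perp\U^j\z,\,\mathbf 0\big),\qquad n^{-1/2}\big(\mathbf 0,\,\P_\Wc^\perp\S_\U\U^j\z\big),\qquad0\leq j\leq K.
\]
These columns complete $\Vc\oplus\Wc$ to the space $\Vc^+\oplus\Wc^+$ built on $\z$. The corresponding Schur complement is
\[
\Sig(\z)=\G(\z)^T\big(\J-\J\H^{-1}\J\big)\G(\z).
\]
Inertia is additive over Schur complements. It thus suffices to prove that $\Sig(\f)$ and $\Sig(\v)$ have the same inertia.

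Each entry of $\Sig(\z)$ has the form $n^{-1}\z^T\Q\z$, where $\Q$ depends only on $(\U,\Y)$. By \eqref{eq:bounded} and Lemma \ref{lem:resolvent}, $\|\Q\|_F\leq CN^{2/3+\epsilon}$ w.h.p.

Condition on $(\U,\Y)$, in the rotated frame of Section \ref{sec:coupling}. Both $\v$ and $\f$ have independent centred components in the invariant planes, with identity covariance and bounded fourth moments. In both cases the entry has mean $n^{-1}\Tr\Q$ and variance at most $Cn^{-2}\|\Q\|_F^2$. Hence
\[
\|\Sig(\f)-\Sig(\v)\|=\Oc_P\big(KN^{-1/3+\epsilon}\big).
\]

Next, let $\T_0$ send a vector of $\Vc^+$ to its coefficients on the $n^{-1/2}\U^j\v$ in the basis $n^{-1/2}\W^+$. This map is determined by the enlarged head, and regularity gives $\|\T_0\|_F^2\leq CK$. The associated map $\T$ vanishes on $\Vc\oplus\Wc$ and satisfies $\T\G(\v)=\I$. By block inversion,
\[
\Sig(\v)^{-1}=\T(\H^+)^{-1}\T^T ,
\]
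and Lemma \ref{lem:resolvent} gives $\|\Sig(\v)^{-1}\|=\Oc_P(K)$. Therefore $\|\Sig(\v)^{-1}\|\,\|\Sig(\f)-\Sig(\v)\|\to0$ in probability, which proves \eqref{eq:replace}.

\subsection{End of the proof}

Apply \eqref{eq:replace} at finitely many values of $x$. By Proposition \ref{prop:exact} and Lemma \ref{lem:jacobi}, the $s_i^+(\U,\Y_\U,\f)^2$ satisfy \eqref{eq:airy}. Since $K^{3/2}\delta=o(N^{-2/3})$, Lemma \ref{lem:perturb} transfers this to the $s_i^+(\L,\Y_\L,\f)^2$.

In the same way, the $s_i^-(\L,\Y_\L)^2$ dominate, up to $o_P(N^{-2/3})$, variables which satisfy \eqref{eq:airy}. By \eqref{eq:sandwich}, the joint distribution function of the rescaled $\lambda_1,\ldots,\lambda_\ell$ is squeezed between two functions with the same continuous limit.

\section{Proof of Theorem \ref{th:modified}}\label{app:modified}

Here we use the circle of the times $1,\ldots,N$, so that $n=N-1$. The statements above about pairs $(\U,\Y)$ are unchanged. We may assume that $r\geq1$. By definition, $\tilde\lambda_i=s_i(\L,\hat\Y_\L)^2$, where $\hat\Y_\L$ is the centred matrix of the observed $\y_t$.

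Let $\e_t$ be $\y_t-\mub_0$ minus the periodized process. Then $\e_t=\sum_i\Gam_i\e_{t-i}$ for $1\leq t\leq N$. So these vectors lie in the sum $\Rc$ of the ranges of the $\Gam_i$, whose dimension is at most $r$. The condition on the initial values gives $\sup_t\rho^{-t}\|\e_t\|=\Oc_P(\sqrt r)$. The matrix $\hat\Y_\L$ is the case $\U=\L$ of
\[
\hat\Y_\U=\Y_\U+(n+1)^{-1/2}\sum_{t=1}^N\U^t\f\e_t^T .
\]
The pair $(\L,\hat\Y_\L)$ is within $\Oc_P(\sqrt{r/n})$ of a regular pair, so it is regular w.h.p. Moreover, $\|\hat\Y_\U-\hat\Y_\L\|=\Oc_P(\delta\sqrt n)$, and $\delta=o(N^{-2/3})$ by \eqref{eq:rank}. By Lemma \ref{lem:perturb}, it suffices to show that $(\U,\hat\Y_\U)$ and $(\U,\Y_\U)$ have w.h.p.\ the same number of correlations above $s$.

For $\w=n^{-1/2}\W\a\in\Vc$, put $\T_0\w=(\P_\Rc\a_i)_{0\leq i<k}$. This map is determined by the head, and $\|\T_0\|_F^2\leq Cr$ w.h.p. The perturbed spaces are $\hat\Vc=(\I+\D)\Vc$ and $\hat\Wc=\S_\U(\I+\D)\Vc$, where
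\[
\D\w=n^{-1/2}\sum_j\alpha_j(\w)\U^j\f,\qquad|\alpha_j(\w)|\leq\zeta\rho^j\|\T_0\w\|,\qquad\zeta=\Oc_P(\sqrt{r/n}).
\]

We first write $\hat\Wc$ as a graph over $\Wc$. For $\w\in\Vc$,
\[
\S_\U(\w+\D\w)=\S_\U\w'+\P_\Wc^\perp\S_\U\D\w,\qquad\w'=\w+\D\w-\S_\U^{-1}\P_\Wc^\perp\S_\U\D\w\in\Vc .
\]
By \eqref{eq:bounded}, $\|\w'-\w\|\leq C\zeta\|\T_0\w\|$. So w.h.p.\ $\w\mapsto\w'$ is a bijection of $\Vc$, and $\|\T_0\w\|\leq2\|\T_0\w'\|$.

We obtain a linear map $\z\mapsto\hat\z$ from $\Vc\oplus\Wc$ onto $\hat\Vc\oplus\hat\Wc$. The difference $\hat\z-\z$ is a combination of the vectors
\[
\g_j=n^{-1/2}(\U^j\f,\mathbf 0),\qquad\g_j'=n^{-1/2}(\mathbf 0,\P_\Wc^\perp\S_\U\U^j\f),
\]
which have bounded norms, with coefficients at most $2\zeta\rho^j\|\T\z\|$. Consequently,
\[
\big|\hat\z^T\J\hat\z-\z^T\H\z\big|\leq C\zeta\|\T\z\|\sum_j\rho^j\big(|\z^T\J\g_j|+|\z^T\J\g_j'|\big)+C\zeta^2\|\T\z\|^2 .
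\]

Normalize $\z$ by $\z^T|\H|\z=1$. Lemma \ref{lem:resolvent} gives $\|\T\z\|=\Oc_P(\sqrt r)$ uniformly in $\z$. Also $|\z^T\J\g_j|^2\leq\g_j^T\J|\H|^{-1}\J\g_j$. Given $(\U,\Y_\U)$, the expectation of this bound is at most $Cn^{-1}\Tr|\H|^{-1}$, which is bounded w.h.p. The same holds for $\g_j'$.

The two quadratic forms therefore differ by at most $\Oc_P(r/\sqrt n)\,\z^T|\H|\z$. Since $r/\sqrt n\to0$, they have the same inertia w.h.p.

\section{Proof of Theorem \ref{th:sharp}}\label{app:sharp}

\subsection{A monotone deformation}

For a pair $(\U,\Y)$ and $|b|<1$, define
\[
\U_b=(\U-b\I)(\I-b\U)^{-1},\qquad\Y_b=(\I-b\U)^{k-1}\Y .
\]
The polynomials $(z-b)^i(1-bz)^{k-1-i}$, $0\leq i<k$, span those of degree less than $k$. So the space $\Vc$ of $(\U_b,\Y_b)$ does not depend on $b$, while its space $\Wc$ is
\[
\Wc_b=\Big(\S_\U-\frac{b}{1-b}\I\Big)\Vc .
\]
The eigenvalues and eigenvectors of $\P_\Vc\P_{\Wc_b}\P_\Vc$ can be chosen analytic in $b$.

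Consider at $b=0$ a branch $u^2\in(0,1)$, with unit canonical vectors $\p\in\Vc$ and $\q\in\Wc$. Both are orthogonal to $\Zc$. Put $\w=\S_\U^{-1}\q=\U^{-1}\q-\q$, which lies in $\Vc$. Since $\P_\Vc\q=u\p$,
\[
-\tfrac12\|\w\|^2=\langle\w,\q\rangle=u\langle\w,\p\rangle .
\]
In particular, $\|\w\|\leq2u$. The vector $\q$ moves with velocity $-\w$, so first order perturbation theory gives
\[
\frac{d(u^2)}{db}=2u\,\langle-\w,\p-u\q\rangle=(1-u^2)\|\w\|^2 .
\]

We now bound $\|\w\|$ from below. Since $\q\perp\U\Dc$, we have $\P_\Dc\w=-\P_\Dc\q=-u\P_\Dc\p$. Write $\p=\Y\a+\z$ with $\z\in\Zc$. As $k\geq2$, the vector $\Y\a$ lies in $\Dc$. For a $\kappa$--regular pair, it follows that
\[
1=\langle\p,\Y\a\rangle\leq\kappa^{-2}\|\P_\Dc\p\| .
\]
Hence $\|\w\|\geq\kappa^2u$, and the derivative of $\log(u^2/(1-u^2))$ lies in $[\kappa^4,4]$.

The maps $\U\mapsto\U_b$ form a group. The same bounds therefore hold, multiplied by $(1-b^2)^{-1}$, at every $b$ where $(\U_b,\Y_b)$ is $\kappa$--regular. In particular, a branch that starts in $(0,1)$ stays there as long as regularity holds.

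\subsection{Choice of the solvable model}

Let $\eta=\|\Gam_1\|\leq1/(2k)$. The constants below do not depend on $\eta$. Put
\[
\beta=\frac{\Tr\Gam_1}{n-(k-1)M}\in[0,\eta],\qquad\Gam_1^\circ=\Gam_1+(k-1)\beta\I .
\]
Then $\Gam_1^\circ$ is positive semidefinite, with norm at most $k\eta$ and trace $n\beta$. Its phase is thus $n\beta(\sin\theta+\Oc(\eta))$.

Let $(\U,\Y)$ be the solvable model for $\Gam_1^\circ$, built on the same $\E$ and on the invariant planes of $\L$. Let $\xi_i=s_i(\U,\Y)^2$, whose law is given by \eqref{eq:exact}. Put $\epsilon=\eta\beta+\log n/n$. By Proposition \ref{prop:angles}, w.h.p.
\[
\omega_j=\theta_j+2\beta\sin\theta_j+\Oc(\epsilon)\qquad\text{for all }j.
\]
The angles of $\U_\beta$ are $\theta_j+2\beta\sin\theta_j+\Oc(\beta^2)$. Hence $\|\U_\beta-\L\|\leq C\epsilon$.

We next compare $\Y_\beta$ with the periodized data $\Y_\L=\sum_j\L^j\E\Gam_1^j$. The polynomial $(1-\beta z)^{k-1}(\I-z\Gam_1)-(\I-z\Gam_1^\circ)$ has coefficients of norm $\Oc(\eta\beta)$. So
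\[
\Big\|\Y_\beta-\sum_j\U^j\E\Gam_1^j\Big\|\leq C\eta\beta\sqrt n .
\]
Replacing $\U$ by $\L$ in this sum costs at most $C\eta\|\U-\L\|\sqrt n\leq C\epsilon\sqrt n$. Therefore $\|\Y_\beta-\Y_\L\|\leq C\epsilon\sqrt n$.

For $0\leq b\leq\beta$, the pair $(\U_b,\Y_b)$ is within $C(\beta+\epsilon)$ of $(\L,\Y_\L)$. If $\eta_0$ is small, Lemmas \ref{lem:regular} and \ref{lem:perturb} show that all these pairs are regular w.h.p., with a common constant. By Lemma \ref{lem:jacobi}, the $\xi_i$ lie w.h.p.\ in a fixed compact subset of $(0,1)$.

Integrating the lower bound on the derivative gives $s_i(\U_\beta,\Y_\beta)^2\geq\xi_i+\kappa\beta$. Lemma \ref{lem:perturb} then yields, for all $i\leq M$,
\[
s_i(\L,\Y_\L)^2\geq\xi_i+(\kappa-C\eta)\beta-\frac{C\log n}{n}.
\]
We choose $\eta_0\leq\kappa/(2C)$, and Proposition \ref{prop:per} concludes the proof.

\end{document}
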